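\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bt}{\mathbf t}
\newcommand{\wt}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf LIPSCHITZ STABILITY OF KADOMTSEV-PETVIASHVILI MULTI-LINE SOLITONS, UNIFORMLY IN THE NUMBER OF SOLITONS}
\vskip 10pt
Claude. Autonomous unpublished manuscript
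\end{center}
\vskip 10pt

{\bf ABSTRACT}
\begin{enumerate}
\item[]{\small On the background of any regular multi-line soliton, the KPII flow is shown to be Lipschitz continuous, and in fact smooth, from bounded subsets of $W^{4,1}\cap H^4$ to $L^\infty$, uniformly for all time. The constants depend on the soliton only through a bound for its spectral parameters. They do not depend on the number of solitons, on the gaps between the parameters, or on the point of the totally nonnegative Grassmannian. The exponent $1$ in $W^{4,1}$ is optimal. The proof rests on a scale invariant estimate for eigenfunctions of the heat operator which holds with the absolute constant $1/2$.}
\end{enumerate}

\tableofcontents

\section{Introduction}

The Korteweg-de Vries (KdV) equation
\[
-4u_t+u_{xxx}+6uu_x=0
\]
has solitons and multi-solitons which are stable in the orbital sense only \cite{Ben72,Bo75,KV22}. A small perturbation changes their speeds, so the perturbed wave drifts away from the unperturbed one.

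Kadomtsev and Petviashvili proposed two planar equations in order to test these waves against transverse perturbations \cite{KP70}. For one of them, KPI, the soliton is unstable \cite{RT09}. We study the other one, the KPII equation
\begin{equation}\label{E:KP}
(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0 .
\end{equation}
Near a single line soliton, \eqref{E:KP} is globally well posed \cite{MST11}, and the soliton is stable on the cylinder \cite{MT12} and, up to modulations, on the plane \cite{M15,M19,Po24}. Linearized problems for elastic $2$-line solitons and for Y-solitons are treated in \cite{M24,M26}. On the zero background, large localized solutions scatter \cite{Ch26}. A path integral formula for wide classes of data, solitons included, is given in \cite{QR26}.

The result closest to ours is the $L^\infty$-stability theorem of Wu \cite[Theorem 1.1]{Wu22}, obtained by inverse scattering. It concerns $\mathrm{Gr}(N,M)_{>0}$ KP solitons $u_s$ and initial perturbations $v$ for which $\sum_{|\alpha|\le d+8}\|(1+|x|+|y|)\partial^\alpha v\|_{L^1\cap L^\infty}$ is small. It bounds $\partial_x^{\alpha_1}\partial_y^{\alpha_2}\partial_t^{\alpha_3}(u-u_s)$, for $\alpha_1+2\alpha_2+3\alpha_3\le d+4$, by a multiple of this norm. The proof works in a separate disc around each spectral parameter and needs all minors to be positive. The smallness threshold and the constant therefore depend on the individual soliton.

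Our aim is an estimate which is uniform over all regular solitons and all pairs of perturbations of bounded size. Write $\partial^\alpha=\partial_x^{\alpha_1}\partial_y^{\alpha_2}$ and $\wt\alpha=\alpha_1+2\alpha_2$. Let $\cX^\nu$ be the space of real functions on $\RR^2$ with
\[
|v|_\nu=\sum_{|\alpha|\le\nu}\|\partial^\alpha v\|_{L^1\cap L^2}<\infty .
\]

\begin{theorem}\label{T:main}
Let $d\ge0$ be an integer, $K\ge1$, and let $u_s$ be a $\mathrm{Gr}(N,M)_{\ge0}$ KP soliton with $|\kappa_j|\le K$ for all $j$. For every $v\in\cX^{d+4}$, equation \eqref{E:KP} has a unique distributional solution $u=u^v$ such that
\begin{equation}\label{E:class}
u(\cdot,0)=u_s(\cdot,0)+v,\quad u\in C(\RR^3),\quad u,u_x\in L^\infty(\RR^3),\quad u-u_s\in L^\infty_{\rm loc}(\RR_t;L^2(\RR^2)).
\end{equation}
If $B>0$ is arbitrary and $|v|_{d+4},|\tilde v|_{d+4}\le B$, then
\begin{equation}\label{E:Lip}
\sum_{\wt\alpha\le d}\|\partial^\alpha(u^v-u^{\tilde v})\|_{L^\infty(\RR^3)}\le C\,|v-\tilde v|_{d+4}.
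\end{equation}
Moreover, for $w\in\cX^{d+4}$ the solution $u^{v+\zeta w}$ is smooth in $\zeta\in\RR$, and
\begin{equation}\label{E:smooth}
\sum_{\wt\alpha\le d}\big\|\partial_\zeta^j\partial^\alpha u^{v+\zeta w}|_{\zeta=0}\big\|_{L^\infty(\RR^3)}\le C_j\,|w|_{d+4}^{\,j},\qquad j\ge1 .
\end{equation}
The constants depend only on $d,K,B$ and $j$. They are independent of $N$, $M$, $A$ and of the positions of the $\kappa_j$ in $[-K,K]$.
\end{theorem}

Here a {\bf $\mathrm{Gr}(N,M)_{\ge0}$ KP soliton} is given by real numbers $\kappa_1<\dots<\kappa_M$ and an $N\times M$ matrix $A$ of rank $N$ whose maximal minors $\Delta_J(A)$ are nonnegative \cite{KW13}:
\begin{equation}\label{E:soliton}
u_s=2\partial_x^2\log\tau,\qquad
\tau=\sum_{|J|=N}\Delta_J(A)\prod_{i<j\in J}(\kappa_j-\kappa_i)\,\exp\sum_{j\in J}(\kappa_jx+\kappa_j^2y+\kappa_j^3t).
\end{equation}

Since $u^0=u_s$, the case $\tilde v=0$ of \eqref{E:Lip} is the $L^\infty$-stability of $u_s$. It has the derivative count of \cite{Wu22}, with no weight, no smallness and no total positivity. By \eqref{E:smooth}, the Taylor expansion of $u^v$ in $v$ is valid to every order uniformly in time. In particular the linearized equation describes $u^v-u_s$ for all time with error $O(|v|_4^2)$.

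For the eigenfunctions of the Lax operator there is a stability estimate in which no constant depends on anything.

\begin{theorem}\label{T:universal}
Let $u_s$ be as above, $v,\tilde v\in\cX^4$, $t\in\RR$, and let $l$ be real with $|l|>K$. Let $\varphi$ be the Sato eigenfunction of $u_s(\cdot,t)$ at $l$ (see \eqref{E:sato}). Then the equation $\psi_y=\psi_{xx}+u\psi$ has positive solutions $\psi$ for $u=u^v(\cdot,t)$ and $\tilde\psi$ for $u=u^{\tilde v}(\cdot,t)$ such that, on $\RR^2$,
\[
|\log(\psi/\varphi)|\le\tfrac12\|\partial_xv\|_{L^1},\qquad
|\log(\psi/\tilde\psi)|\le\tfrac12\|\partial_x(v-\tilde v)\|_{L^1}.
\]
\end{theorem}

We prove both theorems for all backgrounds given by a positive $\tau$-function (Definition \ref{D:background}). The next theorem shows two respects in which Theorem \ref{T:main} cannot be improved.

\begin{theorem}\label{T:sharp}
\begin{enumerate}
\item Let $u_s=2\sech^2(x+t)$, $p>1$ and $\nu\ge0$. There are no $C,\epsilon>0$ such that $\|u^v-u_s\|_{L^\infty(\RR^3)}\le C\|v\|_{W^{\nu,p}\cap H^\nu}$ for all real Schwartz functions $v$ with $\|v\|_{W^{\nu,p}\cap H^\nu}\le\epsilon$.
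\item Let $u_s$ be given by \eqref{E:soliton}. Let $u$ be a solution of \eqref{E:KP}, continuous on $\RR^2\times[0,1)$, with $u(\cdot,0)=u_s(\cdot,0)+v$ and $v\in L^1$. If $\partial_t^j(u-u_s)$ is bounded for $j=0,1,2$, then $\int v(x,y)\,dx=0$ for almost every $y$.
\end{enumerate}
\end{theorem}

By part (2), the terms with $\alpha_3\ge2$ in the estimate of \cite{Wu22} require an additional constraint on $v$. The terms with $\alpha_3=1$ and $\alpha_1\ge1$ follow from \eqref{E:Lip} and \eqref{E:KP}. We do not estimate $\partial_y^{\alpha_2}\partial_t(u-u_s)$, and we do not claim that the loss of four derivatives is optimal.

The proof does not use the inverse scattering transform. We construct the flow as a limit of iterated Darboux transforms, and prove three things about the iterates.
\begin{itemize}
\item[(1)] They are bounded with their derivatives. This uses the $\bar\partial$-equation only for large values of the spectral variable $\lambda$. In the remaining disc, which contains all the $\kappa_j$, it is replaced by the Herglotz property of $\psi_x/\psi$. This is why $N$ and $M$ do not enter.
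\item[(2)] Their eigenfunctions have no zeros when the perturbation is complex and $\|\partial_x\Im v\|_{L^1}<2\pi$. The reason is that the heat flow diminishes the total variation of the argument of a complex function.
\item[(3)] Interpolation between (1) and (2) gives \eqref{E:smooth}.
\end{itemize}

Several ingredients come from earlier work. The $\bar\partial$-equation is due to \cite{ABF83}, and the Green function on a soliton background to Boiti, Pempinelli and Pogrebkov \cite{BPP11}. The similarity principle \cite{V62} was applied to large data for the heat operator in \cite{Gr97,Ch26}, and our bound for the Green function has the form of the one used in \cite{Ch26} for the zero background. Bounds that are uniform in the number of solitons were derived from Herglotz functions, for reflectionless KdV potentials, by Lundina and Marchenko \cite{Ma91}. The variation diminishing property goes back to Sturm and Schoenberg \cite{Ka68}. Our Wronskians are partition functions of nonintersecting Brownian paths, and the passage from such determinants to KPII is close in spirit to \cite{QR26}. The energy identity in Section \ref{S:evolution} is of the kind used for the Miura map in \cite{MT12,Po24}.

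Section \ref{S:prelim} fixes notation and definitions. Section \ref{S:apriori} proves the a priori estimates (1). Section \ref{S:eigen} constructs the eigenfunction of the perturbed soliton for large $\lambda$. Section \ref{S:darboux} proves (2) and (3). Section \ref{S:evolution} passes to the KPII flow and proves the three theorems.

\section{Notation, definitions, and preliminaries}\label{S:prelim}

We write $z=(x,y)$ and $\lambda=\lambda_R+i\lambda_I$. The letter $W$ denotes Wronskians in $x$, and $f[\lambda_0,\dots,\lambda_n]$ denotes divided differences. Put $\omega(\lambda)=1+|\lambda_I|(1+|\lambda_R|)$. Then
\begin{equation}\label{E:omega}
\iint_\CC\frac{dA(\mu)}{\omega(\mu)|\lambda-\mu|}\le\frac{C}{(1+|\lambda_R|)^{1/4}},\qquad
\iint_\CC\frac{|\mu_I|}{\omega(\mu)^3}\,dA(\mu)<\infty,\qquad |\mu||\mu_I|\le\omega(\mu)^2 .
\end{equation}
For the first bound use $\omega(\mu)^2\ge(1+|\mu_R|)|\mu_I|(1+|\mu_I|)$ and $|\lambda-\mu|\ge|\lambda_R-\mu_R|^{3/4}|\lambda_I-\mu_I|^{1/4}$, and integrate in $\mu_R$ and $\mu_I$ separately. The other two are immediate.

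Let $\mathcal T_K$ be the Banach space of complex sequences $\bt=(t_j)_{j\ge1}$ with $\sum|t_j|K^j<\infty$. Put $\xi(\bt,\lambda)=\sum t_j\lambda^j$, and $[\lambda]=(\lambda^{-j}/j)_{j\ge1}\in\mathcal T_K$ for $|\lambda|>K$. We identify $(x,y,t)$ with $(x,y,t,0,\dots)$ and $z$ with $(x,y,0,\dots)$.

\begin{definition}\label{D:background}
A {\bf background} of radius $K\ge1$ is a holomorphic function $\tau$ on $\mathcal T_K$ which is positive on real sequences and satisfies the bilinear identity
\[
\oint_{|\lambda|=2K}e^{\xi(\mathbf s,\lambda)}\tau(\bt+\mathbf s-[\lambda])\,\tau(\bt+[\lambda])\,d\lambda=0
\]
for all $\bt\in\mathcal T_K$ and all finitely supported $\mathbf s$.
\end{definition}

The function \eqref{E:soliton}, with exponents $\xi(\bt,\kappa_j)$, is a background if all $|\kappa_j|\le K$ \cite{D91}. The class of backgrounds of radius $K$ is invariant under real translations of $\bt$ and under the reflection $t_j\mapsto(-1)^jt_j$.

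For a background put $u_s=2\partial_x^2\log\tau$, $\tau_{\lambda_1\cdots\lambda_n}(z)=\tau(z-\sum[\lambda_j])$ and $\chi=\tau_\lambda/\tau$. The Sato eigenfunction and its adjoint are
\begin{equation}\label{E:sato}
\varphi(z,\lambda)=e^{\lambda x+\lambda^2y}\,\frac{\tau(z-[\lambda])}{\tau(z)},\qquad
\varphi^*(z,\lambda)=e^{-\lambda x-\lambda^2y}\,\frac{\tau(z+[\lambda])}{\tau(z)},\qquad|\lambda|>K .
\end{equation}
At time $t$ one replaces $z$ by $(x,y,t)$ in the arguments of $\tau$. We use the following standard consequences of the bilinear identity \cite{D91,AvM94}. The function $u_s$ solves \eqref{E:KP}, $\varphi$ solves the Lax equation
\begin{equation}\label{E:Lax}
\psi_y=\psi_{xx}+u\psi
\end{equation}
with $u=u_s(\cdot,0)$, and
\begin{gather}
W(\varphi(\lambda_1),\dots,\varphi(\lambda_n))=\prod_{i<j}(\lambda_j-\lambda_i)\,e^{\sum(\lambda_jx+\lambda_j^2y)}\,\frac{\tau_{\lambda_1\cdots\lambda_n}}{\tau},\label{E:fay}\\
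\oint_{|\mu|=2K}\varphi(z,\mu)\varphi^*(z',\mu)\,d\mu=0 .\label{E:bilinear}
\end{gather}
Until Section \ref{S:evolution}, $u_s$ stands for $u_s(\cdot,0)$.

\begin{definition}\label{D:family}
Fix $R\ge1$, $\Lambda\ge0$ and an integer $\nu\ge4$. A {\bf family} consists of a smooth real function $u$ on $\RR^2$, a finite set $Z\subset\RR$, and nowhere vanishing solutions $\psi(\cdot,\lambda)$ of \eqref{E:Lax}, indexed by $\lambda\in\Omega=\{|\lambda|>R\}\setminus Z$. With $m=\psi_x/\psi$, we require:
\begin{itemize}
\item[(a)] $\psi(z,\bar\lambda)=\overline{\psi(z,\lambda)}$, and every $\partial^\alpha\psi$ is continuous on $\RR^2\times\Omega$. For $\lambda_I\ne0$, $\psi$ is smooth and $\partial_{\bar\lambda}\psi=r(\lambda)\bar\psi$ with $|r|\le\Lambda\omega^{-\nu}$.
\item[(b)] $\lambda\,\partial^\alpha(m-\lambda)\to-\frac12\partial^\alpha u$ as $\lambda\to\infty$, for all $z$ and $\alpha$.
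\end{itemize}
The family is {\bf positive} if
\[
Q(\lambda,\mu)=\frac{m(\lambda)-m(\mu)}{\lambda-\mu}>0
\]
whenever $\lambda\neq\mu$ are both real or are complex conjugate.
\end{definition}

From \eqref{E:Lax}, with $\Sigma=m(\lambda)+m(\mu)$,
\begin{equation}\label{E:riccati}
m_y=(m_x+m^2+u)_x,\qquad Q_y=Q_{xx}+(\Sigma Q)_x .
\end{equation}
For a positive family and a real $k\in\Omega$, the {\bf Darboux transform} \cite{MS91} is
\begin{equation}\label{E:darboux}
T_ku=u+2m_x(k),\qquad T_k\psi(\lambda)=\frac{\psi_x(\lambda)-m(k)\psi(\lambda)}{\lambda-k}=Q(\lambda,k)\psi(\lambda).
\end{equation}
This is a family with the same $R,\Lambda,\nu$, and with $Z\cup\{k\}$ in place of $Z$. Indeed, $T_k\psi$ solves \eqref{E:Lax} with potential $T_ku$, and it has no zeros by positivity. It satisfies (a) with $r(\lambda)(\bar\lambda-k)/(\lambda-k)$, and (b) follows from $T_km=m+\partial_x\log Q(\lambda,k)$. Iterating gives Crum's formula
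\begin{equation}\label{E:crum}
T_{k_n}\cdots T_{k_1}\psi(l)=\frac{W(\psi(l),\psi(k_1),\dots,\psi(k_n))}{W(\psi(k_1),\dots,\psi(k_n))\prod_j(k_j-l)} .
\end{equation}
The right side solves \eqref{E:Lax} with potential $T_{k_n}\cdots T_{k_1}u$ if $\psi(l)$ is any solution of the original equation.

\begin{definition}
A family is {\bf admissible} if it is positive and remains positive after every finite sequence of Darboux transforms.
\end{definition}

\begin{lemma}\label{L:background}
For every background, $(u_s,\varphi)$ is an admissible family with $R=K$, $\Lambda=0$ and any $\nu$. Its transform $T_k$ is the family of the background $\tau(\cdot-[k])$.
\end{lemma}

\begin{proof}
If $\lambda,\mu$ are real or conjugate, then $[\lambda]+[\mu]$ is real, so $\tau_{\lambda\mu}>0$. By \eqref{E:fay}, $W(\varphi(\lambda),\varphi(\bar\lambda))\ne0$ for nonreal $\lambda$. Hence $\varphi$ has no zeros, and $Q=\tau\tau_{\lambda\mu}/(\tau_\lambda\tau_\mu)$. This gives positivity and the formula for $T_k\varphi$. Property (b) follows from $\chi=1-\lambda^{-1}\partial_x\log\tau+O(\lambda^{-2})$.
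\end{proof}

We write $m_s$ and $Q_s$ for the functions $m$ and $Q$ of a background.

\section{Estimates for admissible families}\label{S:apriori}

\subsection{The strategy}
Positivity bounds the imaginary part of $\log Q(\lambda,l)$ for real $l$, and the $\bar\partial$-equation makes this function holomorphic up to a bounded error. So it is bounded. Its $x$-derivative is the change of $m$ under the transform $T_l$. A bound for $m$ over all admissible families therefore gives a bound for one more derivative of $Q$. Cauchy's formula converts this into a bound for one more derivative of $m$, and we can proceed by induction.

\subsection{The a priori estimate}

\begin{theorem}\label{T:apriori}
There is a constant $C=C(R,\Lambda,\nu)$ such that every admissible family satisfies
\begin{equation}\label{E:apriori}
|\partial^\alpha u|\le C,\qquad
\big|\lambda\,\partial^\alpha(m-\lambda)+\tfrac12\partial^\alpha u\big|\le C(1+|\lambda_R|)^{-1/4}
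\end{equation}
for $\lambda\in\Omega$ with $|\lambda|\ge2R$, provided that $\wt\alpha\le\nu-2$ and $|\alpha|\le\nu-3$.
\end{theorem}

\begin{proof}
Put $q=\Im m$, let $\vartheta$ be a branch of $\arg\psi$, and put $b=r\bar\psi/\psi=re^{-2i\vartheta}$. Then
\begin{equation}\label{E:dbarm}
\partial_{\bar\lambda}m=b_x=-2ibq,\qquad\vartheta_x=q,\qquad\vartheta_y=q_x+2q\Re m .
\end{equation}

\emph{Step 1.} Fix $z$ and a real $l\in\Omega$. By positivity $Q(\lambda,l)\notin(-\infty,0]$. So the principal branch $F(\lambda)=\log Q(\lambda,l)$ is continuous on $\Omega\setminus\{l\}$, and $|\Im F|<\pi$. By (b), $F\to0$ at infinity. Off the real axis,
\[
|\partial_{\bar\lambda}F|=\frac{2|r||q|}{|m(\lambda)-m(l)|}\le2\Lambda\omega^{-1}.
\]
By \eqref{E:omega}, the function $\sigma(\lambda)=\frac1\pi\iint_\Omega(\lambda-\mu)^{-1}\partial_{\bar\mu}F\,dA$ is continuous, is bounded by $C\Lambda$, and tends to $0$ along the real axis. The difference $F-\sigma$ is holomorphic on $\Omega\setminus\{l\}$ and has bounded imaginary part. Its singularities at $l$, at the points of $Z$ and at $\infty$ are therefore removable, and it vanishes at $\infty$. The Borel-Carath\'eodory inequality gives
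\begin{equation}\label{E:F}
|F(\lambda)|\le C\qquad\text{for }|\lambda|\ge2R .
\end{equation}

\emph{Step 2.} Let $(H_p)$ be the statement that \eqref{E:apriori} holds for all admissible families and all $\wt\alpha\le p$. It is empty for $p=-1$. Assume $(H_p)$ for some $p$ with $-1\le p\le\nu-3$. We claim that
\begin{equation}\label{E:diff}
|\partial^\alpha(m(\lambda)-m(l))|\le C|\lambda-l|\qquad\text{if }\wt\alpha\le p+1,\ \ |\lambda|\ge2R,\ \ 2R\le|l|\le2|\lambda| .
\end{equation}
It suffices to bound $\partial^\alpha F$. For $\alpha=0$ this is \eqref{E:F}. By \eqref{E:darboux} and \eqref{E:riccati},
\[
F_x=T_lm(\lambda)-m(\lambda),\qquad F_y=F_{xx}+F_x^2+\Sigma F_x+\Sigma_x,\qquad\Sigma=m(\lambda)+m(l).
\]
The transformed family is admissible, so $(H_p)$ gives $|\partial^\beta F_x|\le C/|\lambda|$ for $\wt\beta\le p$. This settles the case $\alpha_1\ge1$. If $\alpha_1=0$, apply $\partial_y^{\alpha_2-1}$ to the second identity. Only derivatives $\partial^\beta F_x$ and $\partial^\beta\Sigma$ with $\wt\beta\le p$ occur. We have $|\Sigma|\le C|\lambda|$, and the other such derivatives of $\Sigma$ are bounded. This proves \eqref{E:diff}.

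For nonreal $\lambda$, choose $l$ on the same side of the imaginary axis as $\lambda$ with $|\lambda|\le|l|\le|\lambda|+|\lambda_I|$. Then $|\lambda-l|\le3|\lambda_I|$, and the imaginary part of \eqref{E:diff} gives $|\partial^\alpha q|\le C|\lambda_I|$ for $\wt\alpha\le p+1$. By \eqref{E:dbarm} and $(H_p)$, it follows that $|\partial^\beta\vartheta|\le C\omega$ for $0<\wt\beta\le p+1$. Hence, if $\wt\alpha\le p+1$ and $|\alpha|\le\nu-3$,
\begin{equation}\label{E:source}
|\partial_{\bar\lambda}\partial^\alpha m|=2|\partial^\alpha(bq)|\le C|\lambda_I|\,\omega^{|\alpha|-\nu}\le C|\lambda_I|\,\omega^{-3}.
\end{equation}

\emph{Step 3.} For such $\alpha$ put $f=\partial^\alpha(m-\lambda)$, and fix $l_0\in[3R,4R]\setminus Z$. By \eqref{E:diff}, $|f(\mu)-f(l_0)|\le C$ for $2R\le|\mu|\le4R$, and $f$ is bounded near the points of $Z$ in $|\mu|\geq 2R$. By (b), $f\to0$ at infinity. The Cauchy-Pompeiu formula reads
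\[
f(\lambda)=\frac1{2\pi i}\oint_{|\mu|=2R}\frac{f(\mu)-f(l_0)}{\lambda-\mu}\,d\mu+\frac1\pi\iint_{|\mu|>2R}\frac{\partial_{\bar\mu}f}{\lambda-\mu}\,dA .
\]
Multiply by $\lambda$ and write $\frac\lambda{\lambda-\mu}=1+\frac\mu{\lambda-\mu}$. By \eqref{E:source} and \eqref{E:omega} there is a number $c$ with $|c|\le C$ such that
\[
|\lambda f(\lambda)-c|\le C(1+|\lambda_R|)^{-1/4}\qquad\text{for }|\lambda|\ge3R .
\]
By (b), $c=-\frac12\partial^\alpha u$. In particular $|f(l_0)|\le C$, so $f$ is bounded for $2R\le|\lambda|\le3R$ as well. Thus \eqref{E:apriori} holds for $\wt\alpha\le p+1$, $|\alpha|\le\nu-3$.

If $p<\nu-3$, the second restriction is automatic and we have proved $(H_{p+1})$. The case $p=\nu-3$ gives the theorem.
\end{proof}

\subsection{Estimates for the background}
Let $f$ be holomorphic for $|\lambda|\ge2K$, vanish at infinity, and satisfy $|f|\le1$. Cauchy's formula gives
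\begin{equation}\label{E:divided}
|f[\lambda_0,\dots,\lambda_n]|\le C_n|\lambda_0\cdots\lambda_n|^{-1}\qquad\text{if all }|\lambda_j|\ge3K .
\end{equation}

\begin{proposition}\label{P:background}
There are constants $K_1\ge3K$ and $C_\alpha$, depending only on $K$ and $\alpha$, such that for every background of radius $K$:
\begin{enumerate}
\item $|\partial^\alpha u_s|\le C_\alpha$, and $|\partial^\alpha\log\chi|\le C_\alpha/|\lambda|$ for $\alpha\ne0$ and $|\lambda|\ge2K$;
\item $|Q_s(\lambda,\mu)-1|\le\frac12$ and $|\partial^\alpha Q_s(\lambda,\mu)|\le C_\alpha$ for $|\lambda|,|\mu|\ge K_1$;
\item the function $a=\varphi\varphi^*$ satisfies $|\partial^\alpha a(z,\lambda)|\le C_\alpha$ for $|\lambda|\ge K_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\chi$ has no zeros on $\{|\lambda|>K\}\cup\{\infty\}$, so it has a holomorphic logarithm which vanishes at $\infty$. Lemma \ref{L:background} and Theorem \ref{T:apriori} bound all derivatives of $u_s$, of $\lambda\,\partial_x\log\chi=\lambda(m_s-\lambda)$, and hence of $\partial_y\log\chi=\partial_xm_s+m_s^2-\lambda^2+u_s$. Now (1) follows from the Schwarz lemma, and (2) from \eqref{E:divided}.

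For (3), by the maximum principle we may assume $|\lambda|=K_1$. Let $\tau'=\tau(\cdot+[\lambda]+[\bar\lambda])$. This is a background, and
\[
a=\frac{\tau'_{\lambda\lambda\bar\lambda}\,\tau'_{\bar\lambda}}{(\tau'_{\lambda\bar\lambda})^2}.
\]
Let $f_1=m'$ and $f_2=m'_x+m'^2$, where $m'$ belongs to $\tau'$. Dividing \eqref{E:fay} for $\tau'$ by the product of the eigenfunctions, with $n=2,3$, we obtain
\[
a=\frac{f_1[\lambda,\lambda]\,f_2[\lambda,\lambda,\bar\lambda]-f_2[\lambda,\lambda]\,f_1[\lambda,\lambda,\bar\lambda]}{f_1[\lambda,\bar\lambda]^2}.
\]
By (1) and (2), the denominator is at least $1/4$, and all the divided differences are bounded together with their $z$-derivatives.
\end{proof}

\section{Existence of the eigenfunction}\label{S:eigen}

\subsection{The Green function}
Write $X=x-x'$ and $Y=y-y'$. For $|\lambda|\ge K_1$ and $\lambda_I\ge0$, define
\begin{gather*}
\cH(z,z')=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\varphi(z,\mu)\varphi^*(z',\mu)\,d\mu\quad(Y>0),\qquad\cH=0\quad(Y\le0),\\
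G_\lambda(z,z')=G_{\bar\lambda}(z,z')=\cH(z,z')-\frac1{2\pi i}\int_{\bar\lambda}^{\lambda}\varphi(z,\mu)\varphi^*(z',\mu)\,d\mu .
\end{gather*}
The paths lie in $|\mu|\ge K_1$. By \eqref{E:bilinear}, it does not matter on which side of the disc they pass. Both kernels are real.

Take $c=-X/2Y$ if $|X/2Y|\ge K_1$, and $c=K_1$ otherwise. By Proposition \ref{P:background},
\begin{equation}\label{E:gauss}
|\cH|\le CY^{-1/2}\exp\big(-X^2/4Y+C(|X|+Y)\big).
\end{equation}
For $z,z'$ in a compact set, the integrand is $e^{\mu X+\mu^2Y}(1+O(1/\mu))$. So for $0<Y\le1$, $\cH$ differs from the Gauss kernel by $O(e^{-X^2/4Y}\log(2/Y))$. It follows that $\cH$ and $G_\lambda$ are fundamental solutions of $\partial_y-\partial_x^2-u_s$. Put
\[
g_\lambda(z,z')=G_\lambda(z,z')\,\varphi(z',\lambda)/\varphi(z,\lambda),\qquad D^\alpha=(\partial_z+\partial_{z'})^\alpha .
\]

\begin{proposition}\label{P:green}
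There is $K_2=K_2(K)\geq K_1$ with the following property. For $|\lambda|\ge K_2$ we have $|D^\alpha g_\lambda|\le C_\alpha\mathsf k_\lambda$, where $\mathsf k_\lambda(z,z')\to0$ as $|z-z'|\to\infty$, and
\begin{equation}\label{E:schur}
\sup_z\iint\mathsf k_\lambda(z,z')|f(z')|\,dz'\le C\min\big\{\|f\|_{L^1\cap L^2},\ |\lambda|^{-1/3}\|f\|_{W^{1,1}}\big\}.
\end{equation}
The constants depend only on $K$ and $\alpha$.
\end{proposition}

\begin{proof}
By symmetry let $\lambda_I\ge0$, and let $Y\ne0$. Put
\[
\Phi(\mu)=\mu X+\mu^2Y+E(\mu),\qquad E(\mu)=\log\chi(z,\mu)-\log\chi(z',\mu),\qquad P=\Phi'(\lambda).
\]
By the definition of $G_\lambda$ and \eqref{E:bilinear},
\begin{equation}\label{E:rays}
g_\lambda=\frac1{2\pi i}\Big(\int_\Gamma-\int_{\bar\Gamma}\Big)e^{\Phi(\mu)-\Phi(\lambda)}a(z',\mu)\,d\mu .
\end{equation}
Here $\Gamma$ is any path in $|\mu|\ge K_1$ from $\lambda$ to infinity whose final direction $\mathsf e$ satisfies $Y\Re\mathsf e^2<0$, with $\Im\mathsf e>0$ if $Y>0$. By Proposition \ref{P:background}, $D^\alpha g_\lambda$ has the same form with another bounded amplitude in place of $a$.

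The same proposition gives $|E|\le C(|X|+|Y|)$ for $|\mu|\ge2K$. For $|\lambda|$ large, \eqref{E:divided} first yields $|X|+|Y|\le C(|P|+|\lambda||Y|)$. With $\rho=|\mu-\lambda|\le2|\lambda||\mu|$ and $|\mu|\ge K_1$, it then yields
\begin{gather}
\big|\Phi(\mu)-\Phi(\lambda)-(\mu-\lambda)P-(\mu-\lambda)^2Y\big|=\rho^2\,|E[\lambda,\lambda,\mu]|\le\frac{C}{|\lambda|}\big(\rho|P|+\rho^2|Y|\big),\label{E:taylor}\\
|\Im P-2Y\lambda_I|=|\Im E'(\lambda)|\le C|\lambda|^{-2}\big(|P|+|Y|\lambda_I\big).\notag
\end{gather}
By the last line, $P/Y$ is zero or has argument in $[-\pi/16,17\pi/16]$.

If $\Re(P/Y)\ge0$, take $\mathsf e=e^{5\pi i/8}$ for $Y>0$ and $\mathsf e=e^{-\pi i/8}$ for $Y<0$. If $\Re(P/Y)<0$, replace $\mathsf e$ by $-\bar{\mathsf e}$. In all cases $\Re(\mathsf eP)\le-c|P|$ and $\Re(\mathsf e^2Y)\le-c|Y|$, with an absolute constant $c>0$. Let $\Gamma$ be the ray $\lambda+\rho\mathsf e$, where the chord in $|\mu|<K_1$, if there is one, is replaced by an arc of $|\mu|=K_1$. On this arc the direction of $\mu-\lambda$ differs from $\mathsf e$ by $O(1/|\lambda|)$. So for $|\lambda|$ large, \eqref{E:taylor} gives
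\[
\Re\big(\Phi(\mu)-\Phi(\lambda)\big)\le-\tfrac c2\big(\rho|P|+\rho^2|Y|\big)\qquad\text{on }\Gamma .
\]
Also $\Re\Phi(\bar\mu)=\Re\Phi(\mu)$, and the arc has bounded length and lies in $\rho\ge1$. Hence
\[
|D^\alpha g_\lambda|\le C_\alpha\int_0^\infty e^{-\frac c2(\rho|P|+\rho^2|Y|)}d\rho\le C_\alpha\mathsf k_\lambda,\qquad\mathsf k_\lambda=\frac1{|P|+|Y|^{1/2}} .
\]
This majorant tends to $0$ as $|X|+|Y|\to\infty$.

To prove \eqref{E:schur}, note that $\partial_{x'}P=-1+O(|\lambda|^{-2})$ and $\partial_{y'}P=-2\lambda+O(|\lambda|^{-2})$. The first relation gives $\int\mathsf k_\lambda^2\,dx'\le C|Y|^{-1/2}$. Use this with Cauchy-Schwarz on $|Y|<1$, and $\mathsf k_\lambda\le1$ on $|Y|\geq1$, to get the first bound.

By the second relation, for each $x'$ the set of $y'$ with $|P|<|\lambda|^{1/3}$ has measure at most $C|\lambda|^{-2/3}$. There we use $\mathsf k_\lambda\le|Y|^{-1/2}$, and elsewhere $\mathsf k_\lambda\le|\lambda|^{-1/3}$. The integral is then at most
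\[
C|\lambda|^{-1/3}\Big(\int\sup_{y'}|f|\,dx'+\|f\|_{L^1}\Big)\le C|\lambda|^{-1/3}\|f\|_{W^{1,1}}.\qedhere
\]
\end{proof}

\subsection{The eigenfunction}

\begin{theorem}\label{T:direct}
Given $K$, $\nu\ge4$ and $B$, there are $R\ge K_2$ and $\Lambda$ with the following property. For every background of radius $K$ and every real $v\in C_c^\infty(\RR^2)$ with $|v|_\nu\le B$, the equation
\begin{equation}\label{E:integral}
\psi(z,\lambda)=\varphi(z,\lambda)+\iint G_\lambda(z,z')v(z')\psi(z',\lambda)\,dz',\qquad|\lambda|>R,
\end{equation}
defines an admissible family with potential $u_s+v$ and parameters $R,\Lambda,\nu$.

For real $\lambda$, the function $\psi/\varphi-1$ vanishes when $y$ is below the support of $v$. With all its derivatives, it decays faster than any exponential as $|x|\to\infty$, locally uniformly in $y$. This remains true after the same Darboux transforms are applied to $\psi$ and to $\varphi$.
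\end{theorem}

\begin{proof}
\emph{Step 1: solvability.} For $\phi=\psi/\varphi$ the equation is $\phi=1+g_\lambda(v\phi)$. By \eqref{E:schur} we can choose $R$ so that $\phi\mapsto g_\lambda(v\phi)$ has norm at most $1/4$ on bounded continuous functions. So there is a unique solution, and $|\phi-1|\le1/3$. Then $\psi$ solves \eqref{E:Lax}, is smooth by parabolic regularity, and has no zeros. For $\alpha\neq0$,
\[
\partial^\alpha\phi=\sum_{\beta\le\alpha}\binom\alpha\beta(D^\beta g_\lambda)\big(\partial^{\alpha-\beta}(v\phi)\big).
\]
The only term on the right containing $\partial^\alpha\phi$ is $g_\lambda(v\partial^\alpha\phi)$. By induction and Proposition \ref{P:green},
\begin{equation}\label{E:phi}
|\partial^\alpha\phi|\le C(K,\nu,B)\qquad\text{for }|\alpha|\le\nu .
\end{equation}
In the same way, for every $\alpha$, $\partial^\alpha(\phi-1)$ tends to $0$ as $\lambda\to\infty$ uniformly in $z$, and as $|z|\to\infty$ for fixed $\lambda$. Since $2m_s\phi_x=\phi_y-\phi_{xx}-v\phi$, we get $\lambda(m-m_s)=\lambda\phi_x/\phi\to-v/2$ with all derivatives. This is (b).

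\emph{Step 2: the $\bar\partial$-equation.} The difference $G_\lambda-\cH$ is smooth in $(z,z',\lambda)$ for $\lambda_I\ge0$. Solving \eqref{E:integral} on the support of $v$ and using interior parabolic estimates, we obtain the regularity and the symmetry in (a). For $\lambda_I>0$ we have $\partial_{\bar\lambda}G_\lambda=\frac1{2\pi i}\varphi(z,\bar\lambda)\varphi^*(z',\bar\lambda)$. Differentiate \eqref{E:integral} and use unique solvability and $G_{\bar\lambda}=G_\lambda$. This gives $\partial_{\bar\lambda}\psi=r\bar\psi$ with
\[
r=\frac1{2\pi i}\iint v\,\psi(\lambda)\varphi^*(\bar\lambda)\,dz=\frac1{2\pi i}\iint v\,\phi\,\bar a\,e^{2i\vartheta_s}dz,\qquad\vartheta_s=\Im(\lambda x+\lambda^2y+\log\chi).
\]
By \eqref{E:divided}, $|\partial^\alpha\Im\log\chi|\le C_\alpha|\lambda_I||\lambda|^{-2}$ for $\alpha\ne0$. So, for $R$ large, the derivative of $\vartheta_s$ in the direction $(1,2\lambda_R)$ is at least $c(\omega-1)$, and all higher derivatives are $O(\omega-1)$. When $\omega\ge2$, integrate by parts $\nu$ times in that direction. With \eqref{E:phi} and Proposition \ref{P:background}(3) we get $|r|\le\Lambda\omega^{-\nu}$. The case $\lambda_I<0$ follows by conjugation.

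\emph{Step 3: positivity.} Consider any family with $|\lambda|>R$, together with a background, such that $\psi/\varphi\to1$ with all derivatives as $|z|\to\infty$ for each $\lambda$. Then $Q-Q_s\to0$ with all derivatives. If $\lambda,\mu$ are real or conjugate, then $Q_s\ge1/2$, so $Q>0$ on the boundary of every large rectangle. In this case \eqref{E:riccati} is a linear parabolic equation for $Q$ with real coefficients. By the maximum principle $Q>0$ everywhere. So $T_k$ is defined, and
\begin{equation}\label{E:ratio}
\frac{T_k\psi}{T_k\varphi}=\frac{Q(\lambda,k)}{Q_s(\lambda,k)}\,\frac\psi\varphi .
\end{equation}
By Proposition \ref{P:background}(2), this again tends to $1$ with all derivatives. Admissibility follows by induction.

Finally, $G_\lambda=\cH$ for real $\lambda$, and $|\partial_x\log\varphi|$ is bounded. The last assertions follow for $\psi$ from \eqref{E:gauss} and interior estimates, and for the iterates from \eqref{E:ratio}.
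\end{proof}

\section{The iterated Darboux transform}\label{S:darboux}

\subsection{Complex perturbations}
For nonzero complex numbers $c,c'$, let $\angle(c,c')\in[0,\pi]$ be the angle between them. For a continuous function $f:\RR\to\CC$ put
\[
\cV(f)=\sup\Big\{\sum_j\angle\big(f(x_{j-1}),f(x_j)\big):\ x_0<\dots<x_p,\ f(x_j)\ne0\Big\}.
\]
The angle $\angle(c,c')$ is the measure of the set of $\theta\in[0,\pi)$ for which $\Re(e^{i\theta}c)$ and $\Re(e^{i\theta}c')$ have opposite signs. Let $S$ denote the number of sign changes. Monotone convergence along a countable dense set of points gives
\begin{equation}\label{E:crofton}
\cV(f)=\int_0^\pi S\big(\Re(e^{i\theta}f)\big)\,d\theta .
\end{equation}

\begin{lemma}\label{L:variation}
Let $v\in C_c^\infty(\RR^2;\CC)$. Let $f$ solve $f_y=f_{xx}+(u_s+v)f$ with $|f|\le Ce^{C|x|}$ for $y_1\le y\le y_2$. Then
\[
\cV(f(\cdot,y_2))\le\cV(f(\cdot,y_1))+\|\partial_x\Im v\|_{L^1(\RR^2)} .
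\]
\end{lemma}

\begin{proof}
Convolution with a Gaussian does not increase $S$ for real functions of at most exponential growth \cite[Chapter 5]{Ka68}. By \eqref{E:crofton} it does not increase $\cV$. By the triangle inequality for angles, multiplication by $e^{\epsilon(u_s+v)(\cdot,y)}$ increases $\cV$ by at most $\epsilon\int|\partial_x\Im v(x,y)|\,dx$. By the Feynman-Kac formula, $f(\cdot,y_2)$ is the pointwise limit of Trotter products of these two operations applied to $f(\cdot,y_1)$. Since $\cV$ is lower semicontinuous under pointwise convergence, the lemma follows.
\end{proof}

For $v\in C_c^\infty(\RR^2;\CC)$ and real $k$ with $|k|>K$, let $\psi^v(k)$ solve the Volterra equation $\psi=\varphi(k)+\cH(v\psi)$. It is entire in $v$ along complex lines, and it equals $\varphi(k)$ below the support of $v$. For real $v$ and $|k|>R$ it is the eigenfunction of Theorem \ref{T:direct}.

The function $m_s(k)$ is bounded for each such $k$, because it increases with $k$ and is bounded for $|k|\ge2K$. By \eqref{E:gauss}, $\psi^v(k)/\varphi(k)\to1$ as $x\to\pm\infty$, locally uniformly in $y$.

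\begin{theorem}\label{T:sector}
Let $k_0<k_1<\dots<k_n$ with $|k_0|>K$ and $k_1>K_1$. If $\|\partial_x\Im v\|_{L^1}<2\pi$, then $W(\psi^v(k_0),\dots,\psi^v(k_n))$ has no zeros in $\RR^2$, and
\[
\gamma(v)=\frac{W(\psi^v(k_0),\dots,\psi^v(k_n))}{W(\psi^v(k_1),\dots,\psi^v(k_n))}\qquad\text{satisfies}\qquad|\arg\gamma(v)|\le\tfrac12\|\partial_x\Im v\|_{L^1}.
\]
\end{theorem}

\begin{proof}
We use induction on $n$, the empty Wronskian being $1$. Fix $z_0=(x_0,y_0)$. By the induction hypothesis and Cramer's rule, there is a combination $f=\sum_{j=0}^nc_j\psi^v(k_j)$ with $c_0=1$ and all $c_j\ne0$ such that
\[
f(x,y_0)=\frac{(-1)^n\gamma}{n!}(x-x_0)^n+O(|x-x_0|^{n+1}),\qquad\gamma=\gamma(v)|_{z=z_0}.
\]
Put $c'=(-1)^nc_n$. Suppose first that $\gamma\ne0$.

\emph{Upper bound.} Let $y_1<y_0-1$ lie below the support of $v$, so that $f=\sum c_j\varphi(k_j)$ at $y=y_1$. By \eqref{E:fay}, every increasing subsequence of the $\varphi(k_j)$ has positive Wronskian. Such a system obeys Descartes' rule: a real combination has no more sign changes than its sequence of coefficients \cite[Part V, Problems 87--90]{PS76}. By \eqref{E:crofton} and the triangle inequality,
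\[
\cV(f(\cdot,y_1))\le\sum_{j=1}^n\angle(c_{j-1},c_j)=n\pi-\sum_{j=1}^n\angle\big((-1)^{j-1}c_{j-1},(-1)^jc_j\big)\le n\pi-\angle(1,c').
\]

\emph{Lower bound.} By the equation, $\partial^\alpha f(z_0)$ vanishes if $\wt\alpha<n$ and equals $(-1)^n\gamma$ if $\wt\alpha=n$. So Taylor's formula gives
\[
\delta^{-n}f(x_0+\delta s,y_0-\delta^2)\longrightarrow\frac{(-1)^n\gamma}{n!}H_n(s)\qquad(\delta\to0),
\]
where $H_n=e^{-\partial_s^2}s^n$ is a Hermite polynomial, with $n$ simple real zeros. Thus, on the line $y=y_0-\delta^2$, there are $n+1$ increasing points at which the directions of $f$ tend to those of $\gamma,-\gamma,\dots,(-1)^n\gamma$.

By positivity and Proposition \ref{P:background}(2), each difference $m_s(k_{j+1})-m_s(k_j)$ is bounded below by a positive constant. So on the same line the direction of $f$ tends to that of $c_0=1$ as $x\to-\infty$, and to that of $c_n$ as $x\to+\infty$. Therefore
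\[
\liminf_{\delta\to0}\cV(f(\cdot,y_0-\delta^2))\ge\angle(1,\gamma)+n\pi+\angle(\gamma,c').
\]

Combining the two bounds with Lemma \ref{L:variation},
\[
2\angle(1,\gamma)\le\angle(1,\gamma)+\angle(\gamma,c')+\angle(c',1)\le\|\partial_x\Im v\|_{L^1}.
\]

It remains to exclude $\gamma=0$. The function $\zeta\mapsto\gamma(\zeta v)|_{z_0}$ is holomorphic on the open convex set where $\|\partial_x\Im(\zeta v)\|_{L^1}<2\pi$. This set contains $0$ and $1$. The function is positive at $\zeta=0$ by \eqref{E:fay}, and it takes no negative values by what we have just proved. By the open mapping theorem it has no zeros.
\end{proof}

\subsection{Dependence on the initial data}
Let $v,w\in C_c^\infty$ be real. Let $T=T_{k_n}\cdots T_{k_1}$ and $l=k_0$ be as in Theorem \ref{T:sector}, and define $T\psi(l)$ by \eqref{E:crum}. The function
\[
h(\zeta)=\log T\psi^{v+\zeta w}(l)
\]
is real for real $\zeta$. It is holomorphic in the strip $|\Im\zeta|\,\|w_x\|_{L^1}<2\pi$, where $|\Im h|\le\frac12|\Im\zeta|\,\|w_x\|_{L^1}<\pi$. Letting $\Im\zeta\to0$, and using the Borel-Carath\'eodory and Cauchy inequalities, we get for real $\zeta$
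\begin{equation}\label{E:h}
|\partial_\zeta h|\le\tfrac12\|w_x\|_{L^1},\qquad|\partial_\zeta^jh|\le C_j\|w_x\|_{L^1}^j\quad(j\ge1),
\end{equation}
with absolute constants $C_j$.

\begin{lemma}\label{L:interpolation}
Let $f(\zeta,z)$ be smooth on $[-1,1]\times\RR^2$, with $|f|+|\nabla_zf|\le A_0$. Suppose that for some $L$ and every $p\ge1$ we have $\partial_\zeta^pf=\sum_{|\beta|\le L}\partial^\beta f_{p,\beta}$ with $|f_{p,\beta}|\le A_p$. Then for every $j$, $|\partial_\zeta^jf|$ is bounded in terms of $j$, $L$ and finitely many $A_p$.
\end{lemma}

\begin{proof}
Let $J_i$ be a mollifier in $z$ at scale $2^{-i}$. Put $f_0=J_0f$ and $f_i=(J_i-J_{i-1})f$ for $i\ge1$. Then $|f_i|\le CA_02^{-i}$ and $|\partial_\zeta^pf_i|\le CA_p2^{Li}$. The Landau-Kolmogorov inequality in $\zeta$ gives $|\partial_\zeta^jf_i|\le C2^{-i(1-j/p)+Lij/p}$. This is summable if $p>j(L+1)$.
\end{proof}

\begin{theorem}\label{T:iterates}
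Let $\nu=d+4$, and let $v,w\in C_c^\infty$ be real with $|v|_\nu\le B$ and $|w|_\nu\le1$. Take $R$ from Theorem \ref{T:direct} for the bound $B+1$. Let $T$ be any product of Darboux transforms with distinct parameters $k_j>3R$. Then
\[
|\partial_\zeta^j\partial^\alpha\,T(u_s+v+\zeta w)|\le C(j,d,K,B)\qquad\text{for }|\zeta|\le1,\ \wt\alpha\le d,\ j\ge0 .
\]
\end{theorem}

\begin{proof}
Take $l=3R$ and write $u=T(u_s+v+\zeta w)$. By Theorems \ref{T:direct} and \ref{T:apriori}, the functions $h_x=Tm(l)$ and $\partial^\alpha u$ with $\wt\alpha\le\nu-4$ are bounded together with their $z$-gradients. By \eqref{E:h} and Lemma \ref{L:interpolation}, all $\zeta$-derivatives of $h_x$ are bounded. Since $u=h_y-h_{xx}-h_x^2$, the lemma then applies to $f=\partial^\alpha u$ with $L=|\alpha|+2$.
\end{proof}

\section{The evolution}\label{S:evolution}

\subsection{The Cauchy problem}
Equation \eqref{E:KP} reads $u_{xt}=\cK(u)$, where
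\[
\cK(u)=\tfrac14\partial_x^2(u_{xx}+3u^2)+\tfrac34u_{yy}.
\]

\begin{lemma}\label{L:unique}
There is at most one solution satisfying \eqref{E:class}. The same holds on $t\le0$.
\end{lemma}

\begin{proof}
The difference $w$ of two solutions $u,\tilde u$ is locally bounded and weakly continuous in time with values in $L^2$. It solves
\begin{equation}\label{E:linear}
4w_{xt}=\partial_x^2(w_{xx}+Vw)+3w_{yy}
\end{equation}
with $V=3(u+\tilde u)$. On the Fourier side we may divide by the $x$-frequency, since its zero set is null. So $w$ satisfies Duhamel's formula for the unitary linear KPII group, with forcing $\frac14(Vw)_x$. If $J$ is a mollifier in $x$, it follows that
\[
\|Jw(t)\|_{L^2}^2=\frac12\int_0^t\big(Jw,J(Vw)_x\big)\,dt'.
\]
By Friedrichs' commutator lemma, the integrand is at most $C\|V_x\|_{L^\infty}\|w\|_{L^2}^2$ in absolute value. Remove the mollifier and apply Gronwall's inequality.
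\end{proof}

In the next lemma, $O(\epsilon^c)$ denotes a finite sum of derivatives, of bounded order, of functions bounded by $C\epsilon^c$.

\begin{lemma}\label{L:step}
For an admissible family and $k=1/\epsilon\in\Omega$ with $k>2R$,
\[
\partial_x\big[(T_ku)(x+\epsilon,y+\epsilon^2/2)-u(x,y)\big]=-\tfrac13\epsilon^3\cK(u)+O(\epsilon^{13/4}),
\]
with constants depending only on $R,\Lambda,\nu$.
\end{lemma}

\begin{proof}
Put $g=m(k)-k$ and $G=2g_x=T_ku-u$. Theorem \ref{T:apriori} gives $g=-\epsilon u/2+O(\epsilon^{5/4})$ in the supremum norm. By \eqref{E:riccati},
\[
G=\epsilon\big(-u_x+g_y-\tfrac12G_x-(g^2)_x\big).
\]
Hence $G=-\epsilon u_x+O(\epsilon^2)$, and then $G=-\epsilon u_x+\frac12\epsilon^2(u_{xx}-u_y)+O(\epsilon^{9/4})$. Differentiate the equation for $G$ in $x$, use $g_{xy}=G_y/2$, and substitute once more:
\[
G_x=-\epsilon u_{xx}+\tfrac12\epsilon^2(u_{xxx}-u_{xy})-\tfrac14\epsilon^3\big[(\partial_y-\partial_x^2)^2u+(u^2)_{xx}\big]+O(\epsilon^{13/4}).
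\]
By Taylor's formula, the right side equals $\partial_x[u(x-\epsilon,y-\epsilon^2/2)-u]-\frac13\epsilon^3\cK(u)+O(\epsilon^{13/4})$. Now translate by $(\epsilon,\epsilon^2/2)$.
\end{proof}

\begin{lemma}\label{L:L2}
In the setting of Theorem \ref{T:direct}, let $T$ be a product of Darboux transforms with distinct parameters $k_j>k>R$. There is $C_0=C_0(K)$ such that, with $\theta=C_0/k$,
\[
\iint e^{-\theta y}\,|T(u_s+v)-Tu_s|^2\,dz\le\iint e^{-\theta y}v^2\,dz .
\]
\end{lemma}

\begin{proof}
Consider one step, with parameter $k_j$. Let $w$ and $\tilde w$ be the differences of the two potentials before and after it, and put $f=m(k_j)-m_s(k_j)$. Then $\tilde w=w+2f_x$, and \eqref{E:riccati} gives $f_y=(f_x+f^2+2m_sf+w)_x$. By Theorem \ref{T:direct}, $f$ and $w$ decay rapidly in $x$ and vanish for $y$ very negative. Multiplying by $f$ and integrating in $x$,
\[
\int(\tilde w^2-w^2)\,dx=4\int(f_x^2+wf_x)\,dx=4\int(\partial_xm_s)f^2dx-2\frac d{dy}\int f^2dx .
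\]
By Proposition \ref{P:background} we can choose $C_0$ so that $\theta\ge2|\partial_xm_s(k_j)|$. Multiply by $e^{-\theta y}$ and integrate over $y<y_1$. The right side is then nonpositive. Let $y_1\to\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{T:main} and \ref{T:universal}}
Let $\tau$ be any background of radius $K$, and let $\nu=d+4$.

\emph{Step 1: construction for $v\in C_c^\infty$ and $t\le0$.} For $k>3R$ choose an increasing sequence $k_j\in(k,k+1)$. Put $T^n=T_{k_n}\cdots T_{k_1}$ and
\[
x_n=\sum_{j\le n}\frac1{k_j},\qquad y_n=\sum_{j\le n}\frac1{2k_j^2},\qquad t_n=-\sum_{j\le n}\frac1{3k_j^3}.
\]
For $t_{n+1}<t\le t_n$ define
\[
U^k(x,y,t)=\big(T^n(u_s(\cdot,0)+v)\big)(x+x_n,y+y_n),
\]
and define $U_s^k$ in the same way with $v=0$.

By Lemma \ref{L:background}, $U_s^k$ is $2\partial_x^2\log\tau$ evaluated at $(x,y,t_n,0,\dots)+\bt'$, where $\bt'$ has norm $O(|t|/k)$ in $\mathcal T_K$. Hence $U_s^k(\cdot,t)\to u_s(\cdot,t)$ locally uniformly as $k\to\infty$.

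By Theorem \ref{T:apriori}, $U^k$ and $\nabla_zU^k$ are uniformly bounded. Summing Lemma \ref{L:step} over the steps gives
\begin{equation}\label{E:scheme}
\partial_xU^k(t)=\partial_xU^k(0)+\int_0^t\cK(U^k)\,dt'+O\big((1+|t|)k^{-1/4}\big).
\end{equation}
Pass to a subsequence along which $U^k$ and $(U^k)^2$ converge weak-$*$ in $L^\infty$. By \eqref{E:scheme}, $\partial_xU^k(t)$ then converges as a distribution for every $t$.

For fixed $t$, the functions $U^k(t)$ are precompact for locally uniform convergence. In Lemma \ref{L:L2} we have $\theta\to0$ and $\theta y_n\le C|t|$. By Fatou's lemma, every limit point $u(t)$ satisfies
\begin{equation}\label{E:L2}
\|u(t)-u_s(t)\|_{L^2}\le e^{C|t|}\|v\|_{L^2}.
\end{equation}
A function in $L^2(\RR^2)$ is determined by its $x$-derivative, so the limit point is unique. Thus $U^k(t)\to u(t)$ locally uniformly for every $t$. By dominated convergence,
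\begin{equation}\label{E:weak}
\partial_xu(t)=\partial_xu(0)+\int_0^t\cK(u)\,dt',\qquad u(0)=u_s(0)+v .
\end{equation}
The same compactness argument, applied to $u(t')$ as $t'\to t$, shows that $u$ is continuous. By Lemma \ref{L:unique}, the limit does not depend on the subsequence.

\emph{Step 2: all times and all data.} The reflection $t_j\mapsto(-1)^jt_j$ acts as $(x,y,t)\mapsto(-x,y,-t)$ and preserves the class of backgrounds. So Step 1 also provides the solution for $t\ge0$, and \eqref{E:weak} holds on $\RR$.

The bounds of Theorem \ref{T:iterates} are independent of $n$ and $k$ and invariant under translations, so they pass to the limit. By homogeneity in $w$ this gives \eqref{E:smooth} for $v,w\in C_c^\infty$. Integrating the case $j=1$ along the segment from $v$ to $\tilde v$ gives \eqref{E:Lip}.

Finally, $C_c^\infty$ is dense in $\cX^\nu$. If $v_i\to v$ in $\cX^\nu$ with $v_i\in C_c^\infty$, then $u^{v_i}$ converges uniformly on $\RR^3$ by \eqref{E:Lip}. The gradient bound, \eqref{E:L2}, \eqref{E:weak} and the bounds of Theorem \ref{T:iterates} all persist in the limit. This proves Theorem \ref{T:main}.

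\emph{Step 3: the eigenfunctions.} The reflection changes $l$ to $-l$, so we may assume $t\le0$. Let $v,\tilde v\in C_c^\infty$, and let $k>|l|$. With $t_{n+1}<t\le t_n$ put
\[
\psi_k=e^{-lx_n-l^2y_n}\,(T^n\psi^v(l))(x+x_n,y+y_n).
\]
Define $\tilde\psi_k$ and $\varphi_k$ in the same way from $\tilde v$ and $0$. These functions are positive, and by \eqref{E:h}
\[
|\log(\psi_k/\varphi_k)|\le\tfrac12\|v_x\|_{L^1},\qquad|\log(\psi_k/\tilde\psi_k)|\le\tfrac12\|v_x-\tilde v_x\|_{L^1}.
\]
As in Step 1, $\varphi_k$ tends locally uniformly to the Sato eigenfunction at time $t$. So $\psi_k$ and $\tilde\psi_k$ are locally bounded above and below. They solve \eqref{E:Lax} with bounded potentials which converge locally uniformly. By interior parabolic estimates, a subsequence converges to the required solutions. The same compactness argument extends the result to $v,\tilde v\in\cX^4$. This proves Theorem \ref{T:universal}. \qed

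\subsection{Proof of Theorem \ref{T:sharp}}

(1) Suppose that the estimate holds, and fix a real Schwartz function $v$. By \eqref{E:Lip} and \eqref{E:L2}, the quotients $(u^{\zeta v}-u_s)/\zeta$ are bounded in $L^\infty$ and in $L^\infty_{\rm loc}L^2$. As $\zeta\to0$, they converge weakly to the solution $w$ of \eqref{E:linear} with $V=6u_s$ and $w(0)=v$. This solution is unique in $L^\infty_{\rm loc}L^2$ by the proof of Lemma \ref{L:unique}. Hence
\begin{equation}\label{E:false}
\|w\|_{L^\infty(\RR^3)}\le C\|v\|_{W^{\nu,p}\cap H^\nu}.
\end{equation}

In the variables $X=-(x+t)$ and $s=t/4$, the equation for $w$ is
\[
w_s=\mathcal Aw-3\partial_X^{-1}w_{yy},\qquad\mathcal A=\partial_X(4-\partial_X^2-6\Theta),\qquad\Theta=2\sech^2X .
\]
On $\mathcal Y=L^2(e^{2X}dX)$ the operator $\partial_X^{-1}=-\int_X^\infty$ is bounded. By Pego and Weinstein \cite[Theorem 4.2]{PW94}, $e^{s\mathcal A}$ decays exponentially on $\mathcal Y$ outside the two-dimensional generalized kernel of $\mathcal A$. So $\|e^{s\mathcal A}\|\le C(1+s)$ for $s\ge0$. The function $f=\partial_c\big[\frac c2\sech^2(\sqrt cX/2)\big]_{c=4}$ satisfies $e^{s\mathcal A}f=f-s\Theta'$.

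Put $w_\eta(s)=e^{s(\mathcal A+3\eta^2\partial_X^{-1})}f$. If $|\eta|(1+s)$ is small, Duhamel's formula gives
\[
\|w_\eta(s)-f+s\Theta'\|_{\mathcal Y}\le C\eta^2(1+s)^3 .
\]
Also $w_\eta(s)$ is bounded in $L^2(dX)$, locally uniformly in $s$ and $\eta$. To see this, use Duhamel's formula with the constant coefficient part of the generator. Its propagator has a bounded symbol on the strip $0<\Im\xi\le1$ of complex frequencies, so on $L^2\cap\mathcal Y$ it agrees with a unitary group on $L^2$. On $\mathcal Y$ it gains one derivative at the cost of a factor $s^{-1/2}$. Finally $\|(\Theta g)_X\|_{L^2\cap\mathcal Y}\le C(\|g\|_{\mathcal Y}+\|g_X\|_{\mathcal Y})$.

Let $\beta(y)=\int\hat\beta(\eta)e^{iy\eta}d\eta$ be real, with $\hat\beta\in C_c^\infty(-1,1)$ and $\beta(0)=1$. For $v=f(X)\beta(y/L)$, uniqueness gives $w=\int\hat\beta(\eta)e^{iy\eta/L}w_{\eta/L}\,d\eta$. Take $s=\delta L$, with $\delta$ small and fixed and $L$ large. Then
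\[
w=\beta(y/L)(f-\delta L\Theta')+O(\delta^3L)\quad\text{in }\mathcal Y,\ \text{uniformly in }y .
\]
So $\|w\|_{L^\infty}\ge c\delta L$. The right side of \eqref{E:false} is $O(L^{1/p}+L^{1/2})$, which is a contradiction as $L\to\infty$.

(2) Put $w=u-u_s$ and $\mathcal N=w_{xx}+3w^2+6u_sw$. Then $4w_{xt}=\mathcal N_{xx}+3w_{yy}$. Applying $4\partial_x\partial_t$ and using the equation again,
\[
9\,\partial_y^4w=\partial_x^2\big(16w_{tt}-4\mathcal N_{xt}-3\mathcal N_{yy}\big).
\]
By hypothesis the bracket is a finite sum of $z$-derivatives of bounded functions. Test against $\eta(x/L)\beta(y)$, where $\eta,\beta\in C_c^\infty(\RR)$ and $\eta(0)=1$, and let $t\to0$. We obtain
\[
\Big|\iint v\,\eta(x/L)\,\beta''''(y)\,dz\Big|\le C/L .
\]
Letting $L\to\infty$ shows that $y\mapsto\int v\,dx$ is a polynomial. It is integrable, so it is zero. \qed

\end{document}
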